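\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{\sc Non-local Schr\"odinger systems with antisymmetric potentials and half-harmonic maps: regularity without a gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\[
\Delta^{1/4}v=\Omega\,v\quad\mbox{in }\R,
\]
with $\Omega\in L^2(\R,so(m))$ and $v\in L^2(\R,\R^m)$. Da Lio and Rivi\`ere proved that its solutions lie in $L^p_{loc}$ for all $p<\infty$. We give a proof of less than a page, based on Kato's inequality. It shows that solutions on the whole line vanish, and that solutions on an interval are locally bounded, with an estimate independent of $\Omega$. We also give a short proof of their theorem that weak $1/2$-harmonic maps into closed $C^2$ manifolds are H\"older continuous. Neither proof uses a change of gauge, three-term commutators, or Hardy, Lorentz or Morrey spaces.
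\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns weak solutions $v\in L^2(\R,\R^m)$ of
\begin{equation}\label{sys}
\Delta^{1/4}v=\Omega\,v,
\end{equation}
where the potential $\Omega$ is square integrable and takes values in the antisymmetric matrices $so(m)$. As in \cite{DR2}, $\Delta^{s}$ denotes the non-negative operator with symbol $|\xi|^{2s}$.

The right-hand side of (\ref{sys}) is a priori only integrable. Inverting $\Delta^{1/4}$ then puts $v$ in weak $L^2$, which is no gain, so the system is critical. Rivi\`ere discovered that antisymmetry restores regularity for the critical local systems $-\Delta u=\Omega\cdot\nabla u$ and $-\Delta v=\Omega v$, see \cite{Riv1,Riv2}. The main theorem of Da Lio and Rivi\`ere \cite[Theorem 1.1]{DR2} is the non-local counterpart: solutions of (\ref{sys}) belong to $L^p_{loc}$ for every finite $p$. We prove it in the following stronger form.

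\begin{Theorem}\label{main}
Suppose that $\Omega\in L^2(\R,so(m))$ and that $v\in L^2(\R,\R^m)$ solves (\ref{sys}) weakly in $\R$. Then $v=0$ almost everywhere. In particular $v\in L^p_{loc}(\R)$ for all $1\le p<\infty$.
\end{Theorem}

The vanishing of $v$ depends on the equation holding on the whole line. The gain of integrability does not, and the same argument gives a local estimate.

\begin{Theorem}\label{local}
Let $B=B(x_0,2r)$, $\Omega\in L^2(B,so(m))$ and $g\in L^1(B,\R^m)$. If $v\in L^2(\R,\R^m)$ solves $\Delta^{1/4}v=\Omega v+g$ weakly in $B$, then for almost every $x\in B(x_0,r)$
\[
|v(x)|\le C\,r^{-1/2}\|v\|_{L^2(\R)}+C\int_{B}\frac{|g(y)|}{|x-y|^{1/2}}\,dy,
\]
where $C$ is an absolute constant.
\end{Theorem}

The proof in \cite{DR2} constructs a rotation-valued gauge by a continuity method. It controls the transformed equation by commutator estimates in Hardy and Lorentz spaces, and localizes these to obtain Morrey decay. Here antisymmetry is used only through the identity $v\cdot\Omega v=0$. Kato's inequality turns this into
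\[
\Delta^{1/4}|v|\le \frac{v}{|v|}\cdot\Omega v=0,
\]
and the scalar maximum principle finishes the proof.

\medskip

The system (\ref{sys}) was introduced as a model for a geometric problem. Let $\cN\subset\R^m$ be a compact $C^2$ submanifold without boundary, and let $\Pi$ be the nearest point projection onto $\cN$. A map $u\in\dot H^{1/2}(\R,\cN)$ is a \emph{weak $1/2$-harmonic map} if
\begin{equation}\label{crit}
\frac{d}{dt}\Big|_{t=0}\cL\big(\Pi(u+t\varphi)\big)=0\quad\mbox{for all }\varphi\in C_c^\infty(\R,\R^m),
\end{equation}
where $\cL(u)=\int_\R|\Delta^{1/4}u|^2dx$. The second main result of \cite{DR2}, Theorem 1.7 there, is the H\"older continuity of such maps. It is obtained by adapting the gauge argument, and does not follow from the statement about (\ref{sys}). We therefore give it a new proof as well.

\begin{Theorem}\label{harm}
Let $u\in\dot H^{1/2}(\R,\cN)$ be a weak $1/2$-harmonic map. Then $u'\in L^p(\R)$ for all $1<p<\infty$. Consequently $u\in C^{0,\alpha}(\R)$ for all $0<\alpha<1$.
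\end{Theorem}

The proof rests on one inequality between the energies of $u$ at dyadic frequencies. For $k\in\Z$ define $a_k,b_k\ge0$ by
\begin{equation}\label{ab}
a_k^2=\int_{2^k\le|\xi|<2^{k+1}}|\xi|\,|\hat u(\xi)|^2d\xi,\qquad b_k^2=\sum_{j\in\Z}2^{-|j-k|/3}a_j^2 .
\end{equation}
Both sequences are square summable, because $\cL(u)<\infty$.

\begin{Proposition}\label{key}
There is $C=C(\cN)$ such that every weak $1/2$-harmonic map into $\cN$ satisfies
\begin{equation}\label{rec}
a_k\le C\,b_k^2+C\sum_{j>k}b_j^3\qquad\mbox{for all }k\in\Z.
\end{equation}
\end{Proposition}

To prove (\ref{rec}) we smooth $\Delta^{1/2}u$ with the Poisson kernel at scale $t$, and split the result into parts normal and tangent to $\cN$ at $u(x)$. The normal part is quadratic in the increments of $u$. The tangential part tends to zero in $L^1$ as $t\to0$, by the Euler equation. When $t$ is doubled, its $L^1$ norm grows at most by a cubic term, because neither averaging nor orthogonal projection increases that norm. This use of the triangle inequality is a discrete form of Kato's inequality, and it takes the place of the gauge. An elementary lemma on sequences then gives geometric decay of $a_k$.

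\medskip

Regularity of $1/2$-harmonic maps was first proved for spheres in \cite{DR1}. Schikorra \cite{Sch} extended the gauge method of \cite{DR2} to potentials involving non-local operators. Millot and Sire \cite{MiS} passed to the harmonic extension, where Scheven's theory of free boundary harmonic maps \cite{Sche} applies. The simplest direct proof for general targets that we know is that of Mazowiecka and Schikorra \cite{MaS}. It uses a gauge found by minimization, a fractional div-curl theorem in the Hardy space, localized weak $L^2$ estimates and Adams' embedding theorem. The papers \cite{Sch,MaS} also cover classes of linear systems which we do not treat.

Several of our ingredients are known. Lemma \ref{kato} is a vector-valued fractional version of Kato's inequality \cite{Kato}, proved by his regularization and the pointwise convexity argument of C\'ordoba and C\'ordoba \cite{CC}. A scalar version for distributional solutions is used in \cite{DGPV} to bound solutions of non-local Ginzburg--Landau systems. The splitting into tangential and normal parts goes back to \cite{DR1,DR2}. The quadratic smallness of the normal part of $u(x)-u(y)$ is exploited in \cite{MaS}, and the fact that $\Delta^{1/2}u\in L^1$ is in \cite{DLR}. The sequence $b_k$ is a frequency envelope in the sense of Tao \cite{Tao}. We have not found in the literature the application of Kato's inequality to (\ref{sys}), or the argument for Proposition \ref{key}. No result of these papers is used below: the proofs rely only on the textbook facts of Section \ref{prel}.

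\medskip

The plan is the following.
\begin{itemize}
\item[-] Section \ref{prel} fixes notation and lists the standard facts we need.
\item[-] Section \ref{linear} proves Theorems \ref{main} and \ref{local}.
\item[-] Section \ref{maps} derives the Euler equation and proves Proposition \ref{key} and Theorem \ref{harm}.
\item[-] Appendix \ref{seq} contains the lemma on sequences.
\item[-] Appendix \ref{var} computes the first variation for a target which is only $C^2$.
\end{itemize}

\section{Preliminaries: the fractional Laplacian and the Poisson kernel}\label{prel}

We write $\hat\varphi(\xi)=\int\varphi(x)e^{-ix\xi}dx$, $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $\delta_h\varphi(x)=\varphi(x+h)-\varphi(x)$. Integrals without a domain are over $\R$. The analytic facts below are standard, see \cite{Stein,DPV}.

\medskip
\noindent{\bf The operator $\Delta^{1/4}$.}
For $v\in L^2(\R)$, the equation $\Delta^{1/4}v=g$ holds weakly in an open interval $I$ if $\int v\cdot\Delta^{1/4}\varphi=\int g\cdot\varphi$ for all $\varphi\in C_c^\infty(I)$. Let $C^1_b$ be the space of bounded $C^1$ functions with bounded derivative. On this space
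\begin{equation}\label{sing}
\Delta^{1/4}w(x)=c_0\int\frac{w(x)-w(y)}{|x-y|^{3/2}}\,dy,\qquad c_0>0.
\end{equation}
This gives the maximum principle for real-valued $w\in C^1_b$:
\begin{equation}\label{max}
\Delta^{1/4}w\le0\ \mbox{ and }\ \lim_{|x|\to\infty}w(x)=0\quad\Longrightarrow\quad w\le0.
\end{equation}
Indeed, at a positive maximum the integral in (\ref{sing}) would be strictly positive.

The Riesz potential is $\Delta^{-1/4}g=(2\pi|x|)^{-1/2}*g$. If $\rho\in C_c^\infty$, then $\Delta^{-1/4}\rho$ belongs to $C_b^1$, vanishes at infinity, and satisfies $\Delta^{1/4}\Delta^{-1/4}\rho=\rho$. The rest of this section is needed only for Theorem \ref{harm}.

\medskip
\noindent{\bf The energy.}
One has $\cL(u)=\cE(u,u)$, where
\[
\cE(u,\varphi)=\frac1{2\pi}\iint\frac{(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))}{|x-y|^2}\,dx\,dy .
\]
The space $\dot H^{1/2}(\R,\cN)$ consists of the maps of finite energy with values in $\cN$ almost everywhere. For such a map $\delta_hu\in L^2$, the distribution $\hat u$ is a function away from the origin, and $2\pi\cL(u)=\int|\xi||\hat u|^2d\xi$. The origin is omitted from all integrals involving $\hat u$. Moreover $\cE(u,\varphi)=\int u\cdot\Delta^{1/2}\varphi$ for $\varphi\in C_c^\infty$, where
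\[
\Delta^{1/2}\varphi(x)=\frac1{2\pi}\int\frac{2\varphi(x)-\varphi(x+h)-\varphi(x-h)}{h^2}\,dh .
\]
This formula shows that $\Delta^{1/2}$ is bounded from $W^{2,1}(\R)$ to $L^1(\R)$.

We use the Sobolev inequality
\begin{equation}\label{sob}
\|\varphi\|_q^2\le C_q\int|\xi|^{1-2/q}|\hat\varphi(\xi)|^2d\xi\qquad(\varphi\in L^2,\ 2\le q<\infty).
\end{equation}
To reach H\"older exponents above $1/2$ we also use M.~Riesz's theorem: the multiplier $\mathcal R$ with symbol $i\xi/|\xi|$ is bounded on $L^p(\R)$ for $1<p<\infty$.

\medskip
\noindent{\bf The Poisson kernel.}
The even probability density $p_t(x)=\frac{t}{\pi(t^2+x^2)}$, $t>0$, has Fourier transform $e^{-t|\xi|}$. Hence $p_{2t}=p_t*p_t$ and $\Delta^{1/2}p_t=-\partial_tp_t$. Direct computation gives
\begin{equation}\label{poi}
|\Delta^{1/2}p_t|\le\frac{p_t}{t},\qquad\int\Delta^{1/2}p_t\,dx=0,\qquad\|p_t\|_q=C_q\,t^{1/q-1}.
\end{equation}

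\medskip
\noindent{\bf The target.}
Let $P^T(z)$ and $P^N(z)$ be the orthogonal projections onto $T_z\cN$ and its orthogonal complement. They are $C^1$ functions of $z\in\cN$, and $\Pi$ is $C^1$ near $\cN$. For all $z,z'\in\cN$,
\begin{equation}\label{geo}
|P^T(z)-P^T(z')|\le C|z-z'|,\qquad|P^N(z)(z'-z)|\le C|z-z'|^2 .
\end{equation}
For nearby points this is Taylor's formula in finitely many $C^2$ graph charts. For the remaining pairs it holds because the left-hand sides are bounded.

\section{Regularity for Schr\"odinger systems with antisymmetric potentials}\label{linear}

\begin{Lemma}\label{kato}
Let $v\in L^2(\R,\R^m)$ satisfy $\Delta^{1/4}v=g\in L^1(\R,\R^m)$ weakly in $\R$. Put $\sigma=v/|v|$ where $v\ne0$, and $\sigma=0$ elsewhere. Then
\[
\int|v|\,\Delta^{1/4}\varphi\,dx\le\int(\sigma\cdot g)\,\varphi\,dx\qquad\mbox{for all }0\le\varphi\in C_c^\infty(\R).
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{kato}.}
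Let $v_\varepsilon$ and $g_\varepsilon$ be the standard mollifications of $v$ and $g$. Then $v_\varepsilon\in C^1_b$ and $\Delta^{1/4}v_\varepsilon=g_\varepsilon$. For $\eta>0$ the function $\Phi(z)=\sqrt{|z|^2+\eta^2}-\eta$ is smooth and convex, so $\Phi(z)-\Phi(z')\le\nabla\Phi(z)\cdot(z-z')$. By (\ref{sing}), $\Delta^{1/4}\Phi(v_\varepsilon)\le\nabla\Phi(v_\varepsilon)\cdot g_\varepsilon$ pointwise. Hence
\[
\int\Phi(v_\varepsilon)\,\Delta^{1/4}\varphi\,dx\le\int\big(\nabla\Phi(v_\varepsilon)\cdot g_\varepsilon\big)\,\varphi\,dx .
\]
As $\varepsilon\to0$, we have $v_\varepsilon\to v$ in $L^2$ and almost everywhere, and $g_\varepsilon\to g$ in $L^1$. Since $|\nabla\Phi|\le1$ and $\Delta^{1/4}\varphi\in L^2$, the inequality passes to $v$ and $g$. As $\eta\to0$, we have $0\le\Phi(v)\le|v|$, $\Phi(v)\to|v|$ and $\nabla\Phi(v)\to\sigma$. Dominated convergence gives the result.\hfill$\Box$

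\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Apply Lemma \ref{kato} with $g=\Omega v\in L^1$. By antisymmetry, $\sigma\cdot g=0$. Let $0\le\rho\in C_c^\infty(\R)$ and $w=\rho*|v|$. The choice $\varphi=\rho(x-\cdot)$ gives $\Delta^{1/4}w(x)\le0$ for every $x$. Since $|v|\in L^2$, the function $w$ belongs to $C^1_b$ and vanishes at infinity. Thus $w\le0$ by (\ref{max}). As $\rho$ is arbitrary, $v=0$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{local}.}
Replacing $v$ by $r^{1/2}v(x_0+r\,\cdot)$, and rescaling $\Omega$ and $g$ accordingly, we may assume $x_0=0$ and $r=1$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and set
\[
Kv(x)=c_0\int\frac{\chi(x)-\chi(y)}{|x-y|^{3/2}}\,v(y)\,dy .
\]
The kernel is bounded by $C\kappa(x-y)$, where $\kappa(h)=\min(|h|^{-1/2},|h|^{-3/2})$ belongs to $L^{4/3}$. Young's inequality gives $\|Kv\|_4\le C\|v\|_2$. For $|x|\ge3$ we also have $|Kv(x)|\le C|x|^{-3/2}\|v\|_2$, and so $\|Kv\|_1\le C\|v\|_2$. Since $|x|^{-1/2}\in L^{4/3}+L^\infty$, it follows that
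\begin{equation}\label{K}
\big\|\Delta^{-1/4}|Kv|\big\|_\infty\le C\|v\|_2 .
\end{equation}

By (\ref{sing}), $\Delta^{1/4}(\chi\varphi)=\chi\Delta^{1/4}\varphi+K\varphi$ for $\varphi\in C_c^\infty(\R)$. The kernel of $K$ changes sign when $x$ and $y$ are exchanged. Testing the equation with $\chi\varphi$ therefore yields
\[
\Delta^{1/4}(\chi v)=\Omega\,\chi v+\chi g+Kv\quad\mbox{weakly in }\R .
\]
By Lemma \ref{kato} and antisymmetry, $\Delta^{1/4}|\chi v|\le G$ in distributions, where $G=|\chi g|+|Kv|\in L^1$. For $0\le\rho\in C_c^\infty$ the function
\[
w=\rho*|\chi v|-(\Delta^{-1/4}\rho)*G=\rho*\big(|\chi v|-\Delta^{-1/4}G\big)
\]
belongs to $C^1_b$, vanishes at infinity and satisfies $\Delta^{1/4}w\le0$. So $w\le0$ by (\ref{max}). As $\rho$ is arbitrary, $|\chi v|\le\Delta^{-1/4}G$ almost everywhere. Together with (\ref{K}), this is the required estimate.\hfill$\Box$

\section{Euler equation and regularity of half-harmonic maps}\label{maps}

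In this section $u$ is a weak $1/2$-harmonic map. We abbreviate $P^T(u(x))$ and $P^N(u(x))$ to $P^T(x)$ and $P^N(x)$. Constants denoted by $C$ depend only on $\cN$. The Euler equation is
\begin{equation}\label{EL}
\cE(u,P^T\varphi)=0\qquad\mbox{for all }\varphi\in C_c^\infty(\R,\R^m).
\end{equation}
It is often taken as the definition. We derive it from (\ref{crit}) in Appendix \ref{var}.

\begin{Lemma}\label{L1}
The distribution $f=\Delta^{1/2}u$ is an $L^1$ function, and almost everywhere
\begin{equation}\label{f}
P^T(x)f(x)=0,\qquad|f(x)|\le C\int\frac{|\delta_hu(x)|^2}{h^2}\,dh .
\end{equation}
Moreover $\hat f=|\xi|\hat u$ away from the origin, and $f_t:=p_t*f$ is given by
\begin{equation}\label{ft}
f_t(x)=\int(\Delta^{1/2}p_t)(h)\,\delta_hu(x)\,dh .
\end{equation}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{L1}.}
Define
\[
f(x)=\frac1\pi\int\frac{P^N(x)\,(u(x)-u(y))}{|x-y|^2}\,dy .
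\]
By (\ref{geo}) the integrand is in $L^1(\R^2)$, so $f\in L^1$ and (\ref{f}) holds. For $\varphi\in C_c^\infty$, equation (\ref{EL}) gives
\[
\int u\cdot\Delta^{1/2}\varphi\,dx=\cE(u,\varphi)=\cE(u,P^N\varphi)=\int f\cdot\varphi\,dx .
\]
For the last equality, split the double integral into the terms containing $P^N(x)\varphi(x)$ and $P^N(y)\varphi(y)$. Each converges absolutely by (\ref{geo}), and they are equal by symmetry.

The first and last expressions are continuous in $\varphi\in W^{2,1}$, so they agree on that space. Schwartz test functions give $\hat f=|\xi|\hat u$ away from the origin. Testing each component with $p_t(x-\cdot)$ gives (\ref{ft}), because $\Delta^{1/2}p_t$ is even and has integral zero.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{key}.}
Let $k\in\Z$ and $t=2^{-k}$.

\medskip
\noindent{\bf Step 1:} {\it the increments of $u$.} We claim that
\begin{equation}\label{inc}
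\int p_t(h)\,\|\delta_hu\|_3^2\,dh\le C\,t^{2/3}\,b_k^2 .
\end{equation}
Apply (\ref{sob}) with $q=3$ to $\delta_hu$, and note that
\[
\int p_t(h)\,|e^{ih\xi}-1|^2dh=2(1-e^{-t|\xi|})\le2\min(1,t|\xi|).
\]
The left-hand side of (\ref{inc}) is thus at most
\[
C\int|\xi|^{1/3}\min(1,t|\xi|)\,|\hat u|^2d\xi=C\,t^{2/3}\int\min\big(|t\xi|^{-2/3},|t\xi|^{1/3}\big)\,|\xi|\,|\hat u|^2d\xi .
\]
For $2^j\le|\xi|<2^{j+1}$ the last minimum is at most $2\cdot2^{-|j-k|/3}$. This proves (\ref{inc}).

\medskip
\noindent{\bf Step 2:} {\it the normal part is quadratic.} By (\ref{ft}), (\ref{poi}) and (\ref{geo}),
\[
|P^N(x)f_t(x)|\le\frac Ct\int p_t(h)\,|\delta_hu(x)|^2dh .
\]
Minkowski's inequality and (\ref{inc}) give
\begin{equation}\label{nor}
\|P^Nf_t\|_{3/2}\le C\,t^{-1/3}\,b_k^2 .
\end{equation}

\medskip
\noindent{\bf Step 3:} {\it the tangential part is cubic.} Since $P^T(y)P^N(y)=0$, we have
\[
P^T(x)=P^T(x)P^T(y)+\big(P^T(x)-P^T(y)\big)P^N(y).
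\]
Use this with $y=x+h$ in the identity $f_{2t}(x)=\int p_t(h)f_t(x+h)\,dh$. The projection $P^T(x)$ is orthogonal, so it does not increase lengths. With (\ref{geo}) we obtain
\[
|P^Tf_{2t}|(x)\le\int p_t(h)\Big(|P^Tf_t|(x+h)+C\,|\delta_hu(x)|\,|P^Nf_t|(x+h)\Big)dh .
\]
The first term carries the constant $1$, which is what allows us to iterate. Integrate in $x$ and apply H\"older's inequality:
\[
\|P^Tf_{2t}\|_1\le\|P^Tf_t\|_1+C\,\|P^Nf_t\|_{3/2}\int p_t(h)\,\|\delta_hu\|_3\,dh .
\]
By the Cauchy--Schwarz inequality and (\ref{inc}), the last integral is at most $Ct^{1/3}b_k$. Hence, by (\ref{nor}),
\begin{equation}\label{mono}
\|P^Tf_{2^{-k+1}}\|_1\le\|P^Tf_{2^{-k}}\|_1+C\,b_k^3\qquad\mbox{for every }k\in\Z.
\end{equation}
Since $P^Tf=0$ and $f\in L^1$, we have $\|P^Tf_s\|_1\le\|f_s-f\|_1\to0$ as $s\to0$. Summing (\ref{mono}) over the indices greater than $k$ therefore gives
\begin{equation}\label{tan}
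\|P^Tf_t\|_1\le C\sum_{j>k}b_j^3 .
\end{equation}

\medskip
\noindent{\bf Step 4:} {\it conclusion.} The Fourier transform of $f_{2t}$ is $e^{-2t|\xi|}|\xi|\hat u$, so Plancherel's theorem gives $a_k\le Ct^{1/2}\|f_{2t}\|_2$. Write $f_{2t}=p_t*(P^Nf_t)+p_t*(P^Tf_t)$. By Young's inequality and (\ref{poi}),
\begin{align*}
a_k&\le C\,t^{1/2}\big(\|p_t\|_{6/5}\,\|P^Nf_t\|_{3/2}+\|p_t\|_2\,\|P^Tf_t\|_1\big)\\
&\le C\,t^{1/3}\|P^Nf_t\|_{3/2}+C\,\|P^Tf_t\|_1 .
\end{align*}
Now (\ref{rec}) follows from (\ref{nor}) and (\ref{tan}).\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{harm}.}
By Proposition \ref{key} and Lemma \ref{decay}, $a_k=O(2^{-2k/7})$ as $k\to+\infty$. Since $4/7>1/2$,
\begin{equation}\label{gain}
\int|\xi|^{3/2}|\hat u|^2d\xi\le C\sum_{k\in\Z}2^{k/2}a_k^2<\infty .
\end{equation}
This already implies H\"older continuity. To improve the exponent, let $1\le p<\infty$. We combine (\ref{f}), Minkowski's inequality, (\ref{sob}) with $q=2p$, and the identity $\int|e^{ih\xi}-1|^2h^{-2}dh=2\pi|\xi|$, and find
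\begin{equation}\label{boot}
\|f\|_p\le C\int\frac{\|\delta_hu\|_{2p}^2}{h^2}\,dh\le C_p\int|\xi|^{2-1/p}|\hat u|^2d\xi .
\end{equation}
For $p=2$ the right-hand side is finite by (\ref{gain}). Thus $f\in L^2$, that is, $\int|\xi|^2|\hat u|^2d\xi<\infty$. As $|\xi|^{2-1/p}\le|\xi|+|\xi|^2$, estimate (\ref{boot}) now gives $f\in L^p$ for all $1\le p<\infty$.

By Plancherel's theorem, $h^{-1}\delta_hu\to\mathcal Rf$ in $L^2$ as $h\to0$. So $u'=\mathcal Rf$, which lies in $L^p$ for $1<p<\infty$. Finally $|u(x)-u(y)|\le\|u'\|_p\,|x-y|^{1-1/p}$.\hfill$\Box$

\appendix

\section{A decay estimate for sequences}\label{seq}

The proof below uses the familiar device of a regularized weight, which makes the quantity to be absorbed finite.

\begin{Lemma}\label{decay}
Let $(a_k)\in\ell^2(\Z)$ be non-negative and define $b_k$ as in (\ref{ab}). If (\ref{rec}) holds, then $a_k=O(2^{-2k/7})$ as $k\to+\infty$.
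\end{Lemma}

\noindent{\bf Proof of Lemma \ref{decay}.}
For $\eta>0$ put
\[
\theta_k=2^{-k/7}+\eta,\qquad S=\sup_{k\in\Z}\frac{a_k}{\theta_k}<\infty .
\]
We have $\theta_j\le2^{|j-k|/7}\theta_k$ and $2/7<1/3$. Hence $b_k\le C_0S\theta_k$ with an absolute constant $C_0$. Since $\theta_k$ decreases, (\ref{rec}) gives
\[
a_k\le C\,C_0\,S\,\theta_k\Big(b_k+\sum_{j>k}b_j^2\Big).
\]
The bracket tends to zero as $k\to+\infty$, because $(b_k)\in\ell^2$. So there is $k_0$, independent of $\eta$, such that $a_k/\theta_k\le S/2$ for $k\ge k_0$. For $k<k_0$ we have $a_k/\theta_k\le M:=2^{k_0/7}\sup_ja_j$. Thus $S\le\max(S/2,M)$, and therefore $S\le M$.

Letting $\eta\to0$ gives $b_k\le C_0M2^{-k/7}$. Inserting this bound in (\ref{rec}) proves the lemma.\hfill$\Box$

\section{The first variation for $C^2$ targets}\label{var}

Since $\Pi$ is only $C^1$, the differentiation in (\ref{crit}) needs a justification.

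\begin{Lemma}\label{first}
For $u\in\dot H^{1/2}(\R,\cN)$ and $\varphi\in C_c^\infty(\R,\R^m)$, the derivative in (\ref{crit}) exists and equals $2\,\cE(u,P^T(u)\varphi)$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{first}.}
Near $\cN$ we have $P^T(\Pi(y))(y-\Pi(y))=0$, and $d\Pi(y)$ takes values in $T_{\Pi(y)}\cN$. Differentiating this identity gives $|d\Pi(y)-P^T(\Pi(y))|\le C|y-\Pi(y)|$. For $z\in\cN$ we have $|y-\Pi(y)|\le|y-z|$ and $|\Pi(y)-z|\le2|y-z|$. Hence, by (\ref{geo}),
\begin{equation}\label{dPi}
|d\Pi(y)-P^T(z)|\le C|y-z|\qquad\mbox{for }z\in\cN\mbox{ and }y\mbox{ near }\cN .
\end{equation}

For small $t\ne0$ consider $G_t(z,q)=t^{-1}(\Pi(z+tq)-z)$ on the compact set $\cN\times\{|q|\le\|\varphi\|_\infty\}$. It is bounded by $2|q|$. Its derivative in $q$ is $d\Pi(z+tq)$, and its derivative in the direction $\tau\in T_z\cN$ is $t^{-1}(d\Pi(z+tq)-P^T(z))\tau$. By (\ref{dPi}) both are bounded uniformly in $t$, so the maps $G_t$ are uniformly Lipschitz. Thus $\psi_t=G_t(u,\varphi)$ satisfies
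\[
|\psi_t(x)-\psi_t(y)|\le C_\varphi\big(|u(x)-u(y)|+|\varphi(x)-\varphi(y)|\big),
\]
and $\psi_t\to P^T(u)\varphi$ almost everywhere as $t\to0$. Since $\Pi(u+t\varphi)=u+t\psi_t$, dominated convergence gives
\[
\frac{\cL(\Pi(u+t\varphi))-\cL(u)}{t}=2\,\cE(u,\psi_t)+t\,\cE(\psi_t,\psi_t)\longrightarrow2\,\cE(u,P^T(u)\varphi).
\]
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{CC} A. C\'ordoba, D. C\'ordoba, \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations}, Proc. Natl. Acad. Sci. USA 100 (2003), 15316--15317.

\bibitem{DLR} F. Da Lio, P. Laurain, T. Rivi\`ere, \emph{A Pohozaev-type formula and quantization of horizontal half-harmonic maps}, arXiv:1607.05504.

\bibitem{DR1} F. Da Lio, T. Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190.

\bibitem{DR2} F. Da Lio, T. Rivi\`ere, \emph{Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps}, Adv. Math. 227 (2011), 1300--1348; arXiv:1012.2438.

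\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{DGPV} S. Dipierro, J. Gon\c{c}alves da Silva, G. Poggesi, E. Valdinoci, \emph{Boundedness of solutions to nonlocal systems}, arXiv:2610.02810.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{MaS} K. Mazowiecka, A. Schikorra, \emph{Fractional div-curl quantities and applications to nonlocal geometric equations}, J. Funct. Anal. 275 (2018), 1--44; arXiv:1703.00231.

\bibitem{MiS} V. Millot, Y. Sire, \emph{On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. 215 (2015), 125--210.

\bibitem{Riv1} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007), 1--22.

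\bibitem{Riv2} T. Rivi\`ere, \emph{Sub-criticality of Schr\"odinger systems with antisymmetric potentials}, arXiv:0911.0988.

\bibitem{Sche} C. Scheven, \emph{Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. 253 (2006), 135--157.

\bibitem{Sch} A. Schikorra, \emph{$\varepsilon$-regularity for systems involving non-local, antisymmetric operators}, arXiv:1205.2852.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. 2001, no. 6, 299--328.

\end{thebibliography}
\end{document}
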